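\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\def\om{\omega}
\def\sq{\subseteq}
\def\PP{{\mathbb P}}
\def\LL{{\mathbb L}}
\def\HH{{\mathbb H}}
\def\QQ{{\mathbb Q}}
\def\BB{{\mathcal B}}
\def\NN{{\mathcal N}}
\def\res{\upharpoonright}
\def\proof{\par\noindent Proof\par\noindent}
\def\qed{\par\noindent QED\par\medskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\begin{document}

\begin{center}
{\large The weights of countable Fr\'echet groups}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
Abstract\footnote{Mathematics Subject Classification: 03E35; 03E17; 22A05; 54D55.
\par Keywords: Fr\'echet group, Malykhin's problem, Laver forcing,
Hechler forcing, $\om$-hitting family.}
\end{center}

\begin{quote}
We show that there may be a countable Fr\'echet group of weight $\om_2$
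although there is none of weight $\om_1$. In fact the least weight of a
nonmetrizable separable Fr\'echet group can be any regular uncountable
cardinal. We also construct a countable Fr\'echet group of weight $\om_1$ in
the Hechler model, where there are no uncountable $\gamma$-sets.
\end{quote}

A space is Fr\'echet iff every point in the closure of a set is the limit of a
sequence from that set. Topological groups are assumed to be Hausdorff. By the
Birkhoff--Kakutani theorem, a separable group is metrizable iff it has
countable weight. Malykhin asked in 1978 whether every separable Fr\'echet
group is metrizable.

Counterexamples exist under many hypotheses. If ${\mathfrak p}>\om_1$, then any
countable dense subgroup of $2^{\om_1}$ is one. Gerlits and Nagy \cite{gn}
obtained one from an uncountable $\gamma$-set, and Nyikos \cite{ny} obtained one
from ${\mathfrak p}={\mathfrak b}$. In the other direction, Brendle and
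Hru\v{s}\'ak \cite{bh} found a model in which the Boolean groups defined from
filters on $\om$ give no counterexample of weight $\om_1$. Hru\v{s}\'ak and
Ramos-Garc\'{\i}a \cite{hr} then solved the problem by finding a model with no
counterexample of any weight.

\bigskip

This leaves the question whether Malykhin's problem is decided at weight
$\om_1$: if there is a nonmetrizable separable Fr\'echet group, must there be
one of weight $\om_1$? We show that the answer is no.

Groups of small weight are destroyed by the Laver type forcing of \cite{hr}.
Lemmas \ref{iter}--\ref{seal} are versions of results in \cite{bh} and
\cite{hr}, and their rank arguments go back to Baumgartner and Dordal
\cite{bd}. We include the proofs. The new point is that this forcing depends
only on a base of the group being destroyed. As a result, a real added by the
iteration cannot tell the two sides of a long generic gap apart, and this keeps
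the group defined from the gap Fr\'echet.

\bigskip

\begin{theorem}\label{main}
Assume GCH and let $\kappa\leq\lambda$ be regular uncountable cardinals. There
is a ccc extension in which ${\mathfrak c}=\lambda$ and
\begin{enumerate}
\item[(a)] every separable Fr\'echet group of weight less than $\kappa$ is
metrizable, and
\item[(b)] for every cardinal $\mu\leq\lambda$ of cofinality at least $\kappa$
there is a countable Fr\'echet group of weight $\mu$.
\end{enumerate}
In particular, if $\kappa=\lambda$, then nonmetrizable separable Fr\'echet
groups exist and all of them have weight ${\mathfrak c}$.
\end{theorem}

\proof

By a \emph{base} we mean a family $\BB$ of nonempty subsets of $\om$ which is a
base for a Hausdorff topology without isolated points. In any model containing
$\BB$, topological terms refer to the topology it generates there. Call
$X\sq\om$ \emph{large} iff it is somewhere dense, i.e.,
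$$\exists U\in\BB\;\;\forall W\in\BB\;\;(W\sq U\to W\cap X\neq\emptyset).$$
The sets which are not large form an ideal containing the finite sets. Being a
base and being large are absolute between transitive models containing $\BB$
and $X$.

The conditions of $\LL(\BB)$ are the trees $T\sq\om^{<\om}$ with a stem $s$
such that $\{x: tx\notin T\}$ is nowhere dense whenever $s\sq t\in T$. They are
ordered by inclusion. Two conditions are compatible iff their stems are
comparable and the longer stem lies in both trees. So $\LL(\BB)$ is
$\sigma$-centered. Let $\ell\in\om^\om$ denote the generic branch.

Given $R\sq\om^{<\om}$, assign $R$-ranks as follows. The members of $R$ have
rank $0$. A node $s$ with no smaller rank has rank $\alpha$ iff the set of $x$
for which $sx$ has rank less than $\alpha$ is large. Ranks are absolute because
largeness is.

\begin{lemma}\label{rank}
A node $s$ has an $R$-rank iff every condition with stem $s$ contains a member
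of $R$ extending $s$.
\end{lemma}
\proof
Left to right follows by induction on the rank, since a large set meets the
complement of every nowhere dense set. If $s$ has no rank, consider the
$t\supseteq s$ such that no $v$ with $s\sq v\sq t$ has a rank. Together with the
initial segments of $s$, they form a condition with no such member of $R$.
\qed

\begin{lemma}\label{abs}
Let $M\sq N$ be transitive models of set theory and let $\BB\in M$ be a base.
Then $\LL(\BB)^M=\LL(\BB)^N\cap M$, compatibility is the same in both posets,
and every ${\mathcal A}\in M$ which is predense in $\LL(\BB)^M$ is predense in
$\LL(\BB)^N$.
\end{lemma}
\proof
Only the last assertion needs an argument. Let $R$ be the set of $t$ which lie
in some $T\in{\mathcal A}$ and extend its stem. A condition is compatible with
a member of ${\mathcal A}$ iff it contains a member of $R$ extending its own
stem. By Lemma \ref{rank}, ${\mathcal A}$ is predense iff every node has an
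$R$-rank, and this is absolute.
\qed

Say that $H$ \emph{hits} $S$ iff $H\cap S$ is infinite. A family
${\mathcal H}$ is \emph{$\om$-hitting} on an infinite set $D\sq\om$ iff for any
countably many infinite subsets of $D$ some member of ${\mathcal H}$ hits them
all (Dow \cite{dow}). We omit $D$ when $D=\om$.

A poset \emph{strongly preserves $\om$-hitting} iff for each name $\dot S$ for
an infinite subset of $\om$ there are countably many infinite sets such that
every ground model $H$ which hits all of them is forced to hit $\dot S$. After
such a forcing, every ground model family which was $\om$-hitting on a set $D$
is still $\om$-hitting on $D$.

\begin{lemma}\label{iter}
(Brendle and Hru\v{s}\'ak \cite{bh}) Strong preservation of $\om$-hitting is
kept by finite support iterations of ccc posets.
\end{lemma}
\proof
At a successor step apply the definition twice. At a limit of uncountable
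cofinality every name for a real belongs to an earlier stage.

Suppose the length is $\sup_m\delta_m$, with the $\delta_m$ strictly
increasing. Let $\dot S_m$ be a $\PP_{\delta_m}$-name for the set of $j$ which
some condition of the quotient forces into $\dot S$. This set is infinite. By
induction there are countably many infinite sets such that any $H$ hitting all
of them is forced to hit every $\dot S_m$. If $p$ forces $H\cap\dot S\sq k$,
take $m$ with $p\in\PP_{\delta_m}$. Then $p$ forces $H\cap\dot S_m\sq k$, which
is impossible for such an $H$.
\qed

Define a base $\BB$ to be \emph{tame} iff whenever $X$ is large and
$g:X\to\om$ has nowhere dense fibers, the family
$${\mathcal H}_g=\{H\sq\om: g^{-1}[H]\mbox{ is nowhere dense}\}$$
is not $\om$-hitting.

\begin{lemma}\label{frechet}
(\cite{hr}, using an argument of Barman and Dow \cite{bdow}) A base for a
Fr\'echet topology is tame.
\end{lemma}
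\proof
Let $X$ and $g$ be as above, and let $W$ be the interior of $\overline X$. Fix
$u\in W$. Choose points $u_k\in W\setminus\{u\}$ converging to $u$, and open
sets $W_k\sq W$ with $u_k\in W_k$ and $u\notin\overline{W_k}$. Put
$$Y=\bigcup_k\{x\in X\cap W_k: g(x)>k\}.$$
The fibers of $g$ are nowhere dense, so each $u_k$ is in $\overline Y$. Hence
$u\in\overline Y\setminus Y$, and there is an infinite $C_u\sq Y$ converging to
$u$. It meets each $W_k$ in a finite set, so $g$ is finite-to-one on $C_u$.

If $H$ hits the infinite set $g[C_u]$ for every $u\in W$, then $g^{-1}[H]$ is
dense in $W$. So no member of ${\mathcal H}_g$ hits all these sets.
\qed

Say that a node $t$ \emph{favors} a sentence $\varphi$ iff no condition with
stem $t$ forces $\neg\varphi$. In that case every condition which contains $t$
at or above its stem has an extension forcing $\varphi$. If $tx$ favors
$\varphi$ for a large set of $x$, then $t$ favors $\varphi$.

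\begin{lemma}\label{pres}
(\cite{bh}) If $\BB$ is tame, then $\LL(\BB)$ strongly preserves $\om$-hitting.
\end{lemma}
\proof
Let $\dot S$ name an infinite set, and let $\dot m_k$ name the least element of
$\dot S\setminus k$. Let $R_k$ be the set of nodes which favor $\dot m_k=m$ for
some $m$. The stem of a condition deciding $\dot m_k$ is in $R_k$. So by Lemma
\ref{rank} every node has an $R_k$-rank. We collect countably many infinite
sets of two kinds.
\begin{enumerate}
\item If $t\in R_k$ for infinitely many $k$, take the set of all $m$ such that
$t$ favors $m\in\dot S$.
\item Suppose $t\notin R_k$ and $X=\{x:tx\in R_k\}$ is large. For $x\in X$ let
$g(x)$ be a value of $\dot m_k$ favored by $tx$. The fibers of $g$ are nowhere
dense, since $t\notin R_k$. Take countably many sets witnessing that
${\mathcal H}_g$ is not $\om$-hitting.
\end{enumerate}
Suppose $H$ hits all these sets, and $T$, with stem $s$, forces
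$H\cap\dot S\sq k_0$. Then $s$ does not fall under (1), so there is $k\geq k_0$
with $s\notin R_k$.

Among the nodes of $T\setminus R_k$ extending $s$, let $t$ have least
$R_k$-rank. Its successors in $T$ of smaller rank are in $R_k$, so $t$ and $k$
fall under (2). For the corresponding $g$ the set $g^{-1}[H]$ is large, so it
contains an $x$ with $tx\in T$. Then an extension of $T$ forces
$g(x)\in H\cap\dot S$, although $g(x)\geq k_0$.
\qed

\begin{lemma}\label{seal}
(\cite{hr}) Suppose $\BB$ is a base for a nonmetrizable group on $\om$ with
identity $e$. Then $\LL(\BB)$ forces that the range $D$ of $\ell$ hits every
member of $\BB$, and that $\{\om\setminus U: e\in U\in\BB\}$ is $\om$-hitting
on $D$.
\end{lemma}
\proof
The first assertion is a density argument, since $U\setminus k$ is large for
every $U\in\BB$ and $k<\om$. For the second let $\dot S_n$, $n<\om$, name
infinite subsets of $D$, and put
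$$X_{n,t}=\{x: tx\mbox{ favors }x\in\dot S_n\}.$$

\medskip\noindent
{\bf Claim.} For each $n$, every condition has a node $t$ at or above its stem
for which $X_{n,t}$ is large.

\proof
Otherwise we can prune a condition to get a condition $T$, with stem $s$, such
that $x\notin X_{n,t}$ whenever $s\sq t$ and $tx\in T$. For each such node
$v=tx$ choose a condition $T^v$ with stem $v$ which forces $x\notin\dot S_n$.
Let
$$T'=\{w\in T: w\in T^v\mbox{ for all }v\mbox{ with }s\subsetneq v\sq w\}.$$
Only finitely many trees are intersected at each node, so $T'$ is a condition.
It forces $\ell(i)\notin\dot S_n$ for all $i\geq|s|$, so it forces $\dot S_n$
to be finite.
\qed

For each large $X_{n,t}$ let $W_{n,t}$ be the interior of its closure. There is
a $U\in\BB$ containing $e$ such that no $W_{n,t}$ is a subset of $\overline U$.
Otherwise the open sets $W_{n,t}W_{n,t}^{-1}$ would form a countable base at
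$e$, and the group would be metrizable.

For this $U$ and every $k$, the set $X_{n,t}\setminus(U\cup k)$ is large
whenever $X_{n,t}$ is. By the Claim, every condition has an extension which
forces a point outside $U\cup k$ into $\dot S_n$. So $\om\setminus U$ is forced
to hit every $\dot S_n$.
\qed

Next we describe the groups which will survive. Suppose $(A_u:u\in Z)$ is a
family of infinite subsets of $\om$, directed downward under $\sq^*$. Give the
Boolean group $([\om]^{<\om},\triangle)$ the topology in which the subgroups
$$[A_u\setminus k]^{<\om}\qquad (u\in Z,\ k<\om)$$
form a base at $\emptyset$. This is a Hausdorff group topology. Such groups,
and the property of the filter which makes them Fr\'echet, are studied by
Reznichenko and Sipacheva \cite{rs} and by Gruenhage and Szeptycki \cite{gs}.
The use of gaps to build Fr\'echet spaces goes back to Nyikos.

Say that $C\sq\om$ \emph{catches} $\NN\sq[\om]^{<\om}$ iff for every $k$ some
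member of $\NN$ is a subset of $C\setminus k$. Thus $\emptyset$ is in the
closure of $\NN$ iff every $A_u$ catches $\NN$. If $B$ catches $\NN$ and
$B\sq^*A_u$ for all $u$, then any sequence $F_k\in\NN$ with
$F_k\sq B\setminus k$ converges to $\emptyset$. So the group is Fr\'echet
provided that
\begin{quote}
$(*)$ every $\NN$ which is caught by all the $A_u$ is caught by some $B$ which
is almost contained in all the $A_u$.
\end{quote}

We add the sets $A_u$ by a poset of Hechler \cite{hechler}. For a partial order
$I$, a condition $p\in\QQ(I)$ consists of $n_p<\om$, a finite $F_p\sq I$, and
sets $c_i^p\sq n_p$ for $i\in F_p$. Put $q\leq p$ iff $n_q\geq n_p$,
$F_q\supseteq F_p$, $c_i^q\cap n_p=c_i^p$ for $i\in F_p$, and
$$c_i^q\setminus n_p\sq c_j^q\quad\mbox{whenever $i<j$ are in }F_p.$$
Let $C_i$ be the union of the $c_i^p$ over the generic filter.

\begin{lemma}\label{gap}
$\QQ(I)$ is ccc. It forces that each $C_i$ is infinite and that $C_i\sq^*C_j$
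iff $i\leq j$. If $J\sq I$, then $\QQ(J)$ is a complete subposet of $\QQ(I)$.
\end{lemma}
\proof
Conditions with the same $n_p$ which agree on their common indices are
compatible, so the $\Delta$-system lemma gives the ccc. If $i\in F_p$, we may
extend $p$ by putting the number $n_p$ into exactly those $c_j$ with
$j\geq i$. This gives the second assertion.

For the last, let $p\in\QQ(I)$ and suppose $q\in\QQ(J)$ extends the restriction
of $p$ to $J$. We get a common extension of $p$ and $q$ by adding to $q$, for
each $i\in F_p\setminus J$, the set
$$c_i=c_i^p\cup\bigcup\{c_j^q\setminus n_p: j\in F_p\cap J,\ j<i\}.$$
Restriction to $J$ also shows that incompatibility is preserved.
\qed

For each $\mu$ as in (b) let $I_\mu=[\mu]^{<\kappa}\times 2$, ordered by
$$(u,0)\leq(v,0)\mbox{ iff }u\sq v,\qquad
  (u,1)\leq(v,1)\mbox{ iff }v\sq u,$$
and $(u,0)<(v,1)$ for all $u$ and $v$. By GCH, $|I_\mu|=\mu$. Let $I$ be the
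disjoint union of the $I_\mu$, so that $|I|=\lambda$.

Start with $\PP_0=\QQ(I)$ and iterate with finite support for $\lambda$ steps:
$$\PP_{\xi+1}=\PP_\xi*\LL(\dot\BB_\xi).$$
Here $\dot\BB_\xi$ is a list of fewer than $\kappa$ names for subsets of $\om$
which $\PP_\xi$ forces to be a tame base. All names for reals and trees are
taken to be countable nice names.

Since $\lambda^{<\kappa}=\lambda$, the usual bookkeeping presents every
infinite list of fewer than $\kappa$ names for subsets of $\om$ at cofinally
many stages. We choose $\dot\BB_\xi$ so that it is forced to equal the
presented list if that list is a tame base, and to enumerate a fixed countable
base for a copy of the rationals otherwise. The latter is tame by Lemma
\ref{frechet}.

Let $V_\xi$ be the extension by $\PP_\xi$. The poset $\PP_\lambda$ is ccc, has
size $\lambda$, and adds $\lambda$ distinct sets $C_i$. So
${\mathfrak c}=\lambda$ in $V_\lambda$. By Lemmas \ref{iter} and \ref{pres},
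a family which is $\om$-hitting on a set in some $V_\xi$ remains so in
$V_\lambda$.

\bigskip

Now we prove (a). A dense subgroup of a Fr\'echet group is Fr\'echet and has
the same character, so it is enough to treat countable groups. Suppose that in
$V_\lambda$ there is a nonmetrizable Fr\'echet group on $\om$ with a base $\BB$
of size less than $\kappa$. It has no isolated points, as it is not discrete.
Take a stage $\xi$ at which a list of names for $\BB$ is presented and the
group operation is in $V_\xi$. The group is nonmetrizable in $V_\xi$, since a
countable base there would still be a base in $V_\lambda$.

Also $\BB$ is tame in $V_\xi$. Otherwise some family ${\mathcal H}_g$ of
$V_\xi$ is $\om$-hitting there, and hence in $V_\lambda$. It is contained in
the family ${\mathcal H}_g$ of $V_\lambda$, because being nowhere dense is
absolute. This contradicts Lemma \ref{frechet} in $V_\lambda$.

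So we forced with $\LL(\BB)$ at stage $\xi$. Let $D\in V_{\xi+1}$ be the set
given by Lemma \ref{seal}. Then $e$ is in the closure of $D\setminus\{e\}$. The
complements of the basic neighborhoods of $e$ are still $\om$-hitting on $D$ in
$V_\lambda$, so no infinite subset of $D$ converges to $e$. Hence the group is
not Fr\'echet, a contradiction.

\bigskip

For (b) we need to restrict the iteration. Regard $I$ and $\lambda$ as
disjoint. A condition $p\in\PP_\xi$ consists of some $p_*\in\QQ(I)$ and
finitely many names $p(\eta)$, $\eta<\xi$, where $\PP_\eta$ forces
$p(\eta)\in\LL(\dot\BB_\eta)$. Define supports recursively. The support of a
name is the union of the supports of the conditions occurring in it. The
support of $p$ is the union of $F_{p_*}$, the finite set of $\eta$ at which $p$
is defined, and the supports of the names $p(\eta)$. All these supports are
countable.

Call $J\sq I\cup\lambda$ \emph{closed} iff for each $\eta\in J\cap\lambda$ the
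names in the list $\dot\BB_\eta$ have their supports in $J$. Since $\kappa$ is
regular and uncountable, every set of size less than $\kappa$ is contained in a
closed set of size less than $\kappa$. Let $\PP_\xi(J)$ be the set of
conditions in $\PP_\xi$ whose support is contained in $J$. The next lemma is
the analogue of a familiar property of Souslin ccc iterations (Judah and Shelah
\cite{js}; see also Brendle and Fischer \cite{bf}).

\begin{lemma}\label{restrict}
Let $J$ be closed and $\xi\leq\lambda$. Then $\PP_\xi(J)$ is a complete
subposet of $\PP_\xi$. It is the finite support iteration which begins with
$\QQ(I\cap J)$ and at each $\eta\in J\cap\xi$ forces with $\LL(\dot\BB_\eta)$
as computed in the extension by $\PP_\eta(J)$.
\end{lemma}
\proof
We use induction on $\xi$. The case $\xi=0$ is Lemma \ref{gap}, and there is
nothing to do at a step $\eta\notin J$.

Let $\eta\in J$. Then $\dot\BB_\eta$ is a list of $\PP_\eta(J)$-names.
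Membership, order and compatibility in $\LL(\BB)$ are absolute. So
$\PP_{\eta+1}(J)$ is the two-step iteration described, and its inclusion in
$\PP_{\eta+1}$ preserves incompatibility. Suppose ${\mathcal A}$ is a maximal
antichain of $\PP_{\eta+1}(J)$ and $(p,\dot T)\in\PP_{\eta+1}$. Take a generic
$G\sq\PP_\eta$ containing $p$, and put $G'=G\cap\PP_\eta(J)$. The set
$$\{\dot S[G']:(q,\dot S)\in{\mathcal A},\ q\in G'\}$$
is predense in $\LL(\BB_\eta)^{V[G']}$. By Lemma \ref{abs} one of its members
is compatible with $\dot T[G]$. Hence $(p,\dot T)$ is compatible with a member
of ${\mathcal A}$.

Let $\xi$ be a limit. Incompatibility is preserved because any two conditions
belong to an earlier stage. Given $p\in\PP_\xi$, fix $\eta<\xi$ with
$p\in\PP_\eta$. By induction there is $r\in\PP_\eta(J)$ all of whose extensions
in $\PP_\eta(J)$ are compatible with $p$. If $q\leq r$ in $\PP_\xi(J)$, take a
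common extension of $p$ and $q\res\eta$ in $\PP_\eta$, and append
$q\res[\eta,\xi)$. The result extends both $p$ and $q$.
\qed

Fix $\mu$ as in (b). For $u\in[\mu]^{<\kappa}$ let $B_u$ and $A_u$ be the
generic sets indexed by the points $(u,0)$ and $(u,1)$ of $I_\mu$. The $A_u$
are directed downward, and $B_u\sq^*A_v$ for all $u$ and $v$. Consider the
group defined from the $A_u$.

Its weight is at most $\mu$. If it were smaller, there would be a base at
$\emptyset$ using fewer than $\mu$ of the sets $A_u$. The union of the
corresponding $u$ has size less than $\mu$, so it omits some $\beta<\mu$. By
Lemma \ref{gap}, none of these $A_u$ is almost contained in $A_{\{\beta\}}$, a
contradiction. So the weight is $\mu$.

It remains to verify $(*)$. Suppose $p\in\PP_\lambda$ forces that every $A_u$
catches $\dot\NN$. Take a closed $J$ of size less than $\kappa$ containing the
supports of $p$ and $\dot\NN$. Choose $u\in[\mu]^{<\kappa}$ which properly
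contains every $v$ such that $(v,0)$ or $(v,1)$ is in $J\cap I_\mu$. The sets
$$J_0=J\cup\{(u,0)\}\quad\mbox{ and }\quad J_1=J\cup\{(u,1)\}$$
are closed. Both new points lie above every $(v,0)$ in $J\cap I_\mu$ and below
every $(v,1)$ in $J\cap I_\mu$. Both are incomparable with the rest of
$J\cap I$. So the map which fixes $J$ and sends $(u,1)$ to $(u,0)$ induces an
isomorphism of $\QQ(I\cap J_1)$ with $\QQ(I\cap J_0)$.

For $\eta\in J\cap\lambda$ the list $\dot\BB_\eta$ has support in $J$.
Therefore, by the description in Lemma \ref{restrict}, this isomorphism extends
step by step to an isomorphism
$$\pi:\PP_\lambda(J_1)\to\PP_\lambda(J_0)$$
which is the identity on $\PP_\lambda(J)$. It fixes $p$ and $\dot\NN$, and it
sends the name for $A_u$ to the name for $B_u$.

Catching is an arithmetic relation, and both posets are complete subposets of
$\PP_\lambda$. So $p$ forces in $\PP_\lambda(J_1)$ that $A_u$ catches
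$\dot\NN$. Applying $\pi$, it forces in $\PP_\lambda(J_0)$, and hence in
$\PP_\lambda$, that $B_u$ catches $\dot\NN$. Since $B_u\sq^*A_v$ for every $v$,
this gives $(*)$ and completes the proof of Theorem \ref{main}.
\qed

\bigskip

Remark. Given $1\leq m\leq n<\om$, take $\kappa=\om_m$ and $\lambda=\om_n$. In
the resulting model the uncountable weights of separable Fr\'echet groups are
exactly $\om_m,\ldots,\om_n$. The case $m=n=2$ answers the question stated at
the beginning.

\bigskip

Let $\HH$ be Hechler's forcing for adding a dominating real. Miller
\cite{miller} proved that there are no uncountable $\gamma$-sets after a finite
support iteration of $\HH$ of length $\om_2$ over a model of CH. The exchange
of $A_u$ and $B_u$ shows that this model nevertheless contains a counterexample
to Malykhin's question. No preliminary forcing is needed, because the gap can
be built from the Cohen reals added along the way.

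\begin{theorem}\label{hech}
After a finite support iteration of $\HH$ of any length $\delta\geq\om_1$, over
any ground model, there is a countable Fr\'echet group of weight $\om_1$.
\end{theorem}
\proof

Now let $(\PP_\xi:\xi\leq\delta)$ denote this iteration and $V_\xi$ its models.
Let $c_\alpha\in 3^\om$ be the $\alpha$th Hechler real reduced modulo $3$. It
is a Cohen real over $V_\alpha$.

For $\alpha<\om_1$ we define $B_\alpha\sq A_\alpha$ in $V_\alpha$ with
$E_\alpha=A_\alpha\setminus B_\alpha$ infinite. Start with $B_0=\emptyset$ and
$A_0=\om$, and let
\begin{align*}
B_{\alpha+1}&=B_\alpha\cup\{n\in E_\alpha:c_\alpha(n)=0\},\\
A_{\alpha+1}&=B_\alpha\cup\{n\in E_\alpha:c_\alpha(n)\neq 2\}.
\end{align*}
At a countable limit $\beta$, work in $V_\beta$ and choose a set $C$ and an
infinite set $E$ such that $B_\alpha\sq^*C\sq^*A_\alpha$ and $E\sq^*E_\alpha$
for all $\alpha<\beta$. Put $B_\beta=C\setminus E$ and $A_\beta=C\cup E$.

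Then $B_\alpha\sq^*B_\beta\sq A_\beta\sq^*A_\alpha$ for $\alpha<\beta$, and
each $A_\alpha\setminus A_{\alpha+1}$ is infinite. So the group defined from
the $A_\alpha$ has weight $\om_1$. We verify $(*)$.

Suppose $p$ forces that every $A_\alpha$ catches $\dot\NN$. Let $J\sq\delta$ be
a countable set containing the supports of $p$ and $\dot\NN$, and take
$\alpha<\om_1$ above $J\cap\om_1$. Let $\dot{\mathbb C}$ be a $\PP_\alpha$-name
for Cohen forcing adding a subset $\dot C$ of $E_\alpha$.

Each of $A_{\alpha+1}\setminus B_\alpha$ and $B_{\alpha+1}\setminus B_\alpha$
is a Cohen subset of $E_\alpha$ over $V_\alpha$, and either can be forced to
have any prescribed finite initial part. So there are two complete embeddings
of $\PP_\alpha*\dot{\mathbb C}$ into the completion of $\PP_{\alpha+1}$, both
the identity on $\PP_\alpha$. The first sends $B_\alpha\cup\dot C$ to
$A_{\alpha+1}$ and the second sends it to $B_{\alpha+1}$.

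Let ${\mathbb S}$ be $\PP_\alpha*\dot{\mathbb C}$ followed by the finite
support iteration of $\HH$ along $J\setminus\alpha$. The conclusion of Lemma
\ref{abs} holds for $\HH$, as it does for every Souslin ccc forcing \cite{js}.
So the induction in Lemma \ref{restrict} shows that $\PP_\delta(\alpha\cup J)$
is a complete subposet of ${\mathbb S}$. It also extends our two embeddings to
complete embeddings of ${\mathbb S}$ into the completion of $\PP_\delta$, both
the identity on $\PP_\delta(\alpha\cup J)$. In particular both fix $p$ and
$\dot\NN$.

By the first embedding, $p$ forces in ${\mathbb S}$ that $B_\alpha\cup\dot C$
catches $\dot\NN$. By the second, $p$ forces in $\PP_\delta$ that
$B_{\alpha+1}$ catches $\dot\NN$. This set is almost contained in every
$A_\beta$, so $(*)$ holds.
\qed

\bigskip

The regularity of $\kappa$ was used in Theorem \ref{main} to find small closed
sets. The argument also gives no way to destroy a group while keeping one of
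smaller weight.

\begin{question}
Can the least weight of a nonmetrizable separable Fr\'echet group be singular?
Can there be countable Fr\'echet groups of weights $\om_1$ and $\om_3$ but none
of weight $\om_2$?
\end{question}

\end{document}
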